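\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dH}{d_{\mathrm H}}

\title{A Cube-Root Law for Many-Hop Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum time $n^*$ needed to relay $k$ bits over $m$ hops of a discrete memoryless channel. Ling and Scarlett showed that $n^*=\calO(m+k)$ for the binary symmetric channel, and Scarlett recently characterized $n^*$ to first order when $k=o(m)$. We treat all message lengths. For every channel with capacity $C$ and positive dispersion, and all $m\ge2$, we prove that $n^*=k/C+\Theta\big(m+(mk^2\log(2+k/m))^{1/3}\big)$. The converse allows arbitrary relays, and shows that even over two hops, the back-off from capacity in time $n$ has order $n^{2/3}\log^{1/3}n$ instead of $\sqrt n$. When $k$ is proportional to $m$, we also give a multi-letter formula for the information velocity, and show that binary symmetric noise of small probability $p$ costs a fraction $p^{1/3+o(1)}$ of extra time.
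\end{abstract}

\begin{IEEEkeywords}
Information velocity, line networks, relay channels, second-order asymptotics
\end{IEEEkeywords}

\section{Introduction}

A message crossing a chain of noisy links is slowed both by its own length and by the length of the chain. The first effect is measured by the channel capacity, and the second by the information velocity \cite{HPS,LS}. The two are linked, because codes near capacity have long blocks, and a relay that waits for a long block delays every later node. In this paper, we determine the order of the resulting loss, and show that no relaying strategy avoids it.

\subsection{Problem Setup}

There are nodes $0,1,\dotsc,m$, and link $j$ goes from node $j-1$ to node $j$. The links are independent copies of a discrete memoryless channel (DMC) $W$ with finite alphabets and capacity $C>0$, and there is no feedback. Node $0$ holds a message $M$, uniform on $\{0,1\}^k$. Every link is used once per time step, and a relay's symbol may depend on everything it received at earlier steps. After $n$ steps, node $m$ outputs $\hat M$. We fix $\epsilon\in(0,\frac12)$, and let $n^*(m,k)$ be the least $n$ for which some protocol has $\Pb(\hat M\ne M)\le\epsilon$. Protocols may be taken to be deterministic. The (one-bit) \emph{information velocity} is $v=\lim_{m\to\infty}m/n^*(m,1)$.

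Logarithms have base $2$. We write $W_x=W(\cdot|x)$, merge inputs with the same $W_x$, and delete unreachable outputs. The capacity-achieving output distribution $Q$ then has full support, and $D(W_x\|Q)\le C$ for all $x$. The \emph{dispersion} \cite{PPV} is
\[
V=\min_{P:\,I(P,W)=C}\sum_xP(x)V_x,\quad V_x=\mathrm{Var}_{W_x}\Big[\log\frac{W_x}{Q}\Big].
\]
It is positive for the binary symmetric channel (BSC) with crossover probability $p\in(0,\frac12)$, and for every nontrivial binary erasure channel (BEC). Unless stated otherwise, constants depend only on $W$ and $\epsilon$.

It is convenient to remove the unit delay at each relay. The first $j-1$ outputs of link $j$ are independent of $M$, and can be fixed to their best values. Its last $m-j$ outputs cannot affect the decoder. We call time $t+j-1$ on link $j$ \emph{slot} $t$. A protocol then has $N=n-m+1$ slots, and a relay's input to link $j+1$ in slot $t$ is a function of $Y_j^t$, the outputs of link $j$ in slots $1,\dotsc,t$.

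We use three standard facts (e.g., see \cite{PW}), in which $\imath$ is the information density, $t>0$ is arbitrary, and $A_\pm=\max\{\pm A,0\}$:
\begin{itemize}
\item[(F1)] If $\E[2^{-A}]\le1$, then $\E[A_-]\le2$.
\item[(F2)] (Feinstein) For any channel and input distribution, some code with $2^k$ codewords has maximal error probability at most $\Pb(\imath(X;Y)\le k+t)+2^{-t}$.
\item[(F3)] (Verd\'u--Han) Any decoder observing $Y$ satisfies $\Pb(\hat M=M)\le\Pb(\imath(M;Y)\ge k-t)+2^{-t}$.
\end{itemize}

\subsection{Contributions and Related Work}

{\bf Contributions.} Our main result (Theorem \ref{thm:main}) determines $n^*(m,k)-k/C$ up to constant factors, over the whole range of $m\ge2$ and $k$, for every DMC with $V>0$. It also shows that the condition $V>0$ cannot be dropped. The upper bound adapts known techniques, and the main work is the converse. In Theorem \ref{thm:linear}, we characterize the limit of $m/n^*$ when $k/m$ tends to a positive constant. In Theorem \ref{thm:low}, we find its low-noise behavior for the BSC up to a logarithmic factor.

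{\bf Related work.} Positive velocity for the BSC follows from the work of Rajagopalan and Schulman \cite{RS}. Ling and Scarlett \cite{LS} gave a simple multi-level protocol with $n=\calO(m)$ for one bit and $n=\calO(m+k)$ for $k$ bits, at a rate bounded away from capacity. They left open the low-noise asymptotics for $k=\Theta(m)$ and $m=o(k)$, asking when the one-hop capacity bound can be matched. Theorems \ref{thm:main} and \ref{thm:low} answer this question.

Scarlett \cite{Sca} recently gave a multi-letter formula for $v$ for every DMC, with an exponential phase transition. He showed that the same velocity applies when $k=o(m)$, that every smaller velocity supports some positive rate, and that the bound $v\le(1-2p)^2$ of \cite{LS} is not tight. Our results concern the longer messages for which the velocity does depend on $k$. They do not improve the known bounds on the one-bit constant $v$.

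Erasure links and Gaussian links with feedback are treated in \cite{DPK,DKPK,Ino}. Chen and Wang \cite{CW} study the BEC, and give a protocol for $k=\Theta(m)$ in which the relays know the past erasures of all links. Niesen, Fragouli, and Tuninetti \cite{NFT} study line networks whose relays are restricted to blocks of a given length. Our converse makes no such restriction. We are not aware of an earlier converse showing a loss of larger order than $m+\sqrt{mk}$.

\section{The Protocol and its Guarantees}

\subsection{Main Result and Protocol}

Define $\Phi(m,k)=\big(mk^2\log(2+k/m)\big)^{1/3}$.

\begin{theorem}\label{thm:main}
If $V>0$, then there are constants $c,c'>0$ such that for all $m\ge2$ and $k\ge1$ with $m+k$ sufficiently large,
\begin{equation}\label{eq:main}
c\,(m+\Phi(m,k))\le n^*(m,k)-\frac kC\le c'(m+\Phi(m,k)).
\end{equation}
If $V=0$, then the lower bound fails, and in fact
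\[
n^*(m,k)-\frac kC\le \calO\Big(m+\sqrt{mk\log(2+k/m)}\Big).
\]
\end{theorem}

We prove the upper bounds here, and the lower bound in Section \ref{sec:converse}. The protocol uses the level structure of \cite{LS}, with coded packets in place of bits.

Fix $0<\gamma\le2^{-13}$. Suppose that the chain is divided into $h$ \emph{stages}, and that a packet of $B\ge1/\gamma$ bits can cross any stage in $d$ slots with maximal error probability at most $\gamma^5$. For now, a stage is a single link. Set $b_l=2^l\lceil1/\gamma\rceil$, $t_l=2b_l$, and $T_l=t_1\cdots t_l$, and let $L\ge0$ be the largest integer with $T_L\le h$.
\begin{itemize}
\item A level-$0$ block is a packet. It carries $B_0=B$ bits in $d_0=d$ slots.
\item A level-$l$ block consists of $b_l$ level-$(l-1)$ blocks whose contents form a Reed--Solomon codeword of distance $3$. (This code exists since $2^{B_{l-1}}\ge b_l$.) It carries $B_l=(b_l-2)B_{l-1}$ bits in $d_l=b_ld_{l-1}$ slots. It is decoded by decoding the sub-blocks and then correcting one error.
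\item The relay ending stage $i<h$ has level $l$, the largest integer such that $T_l$ divides $i$. It decodes and re-encodes each level-$l$ block, delaying the stream by $d_l$ slots.
\item The encoder sends $K=\lceil k/((1-3\gamma)B_L)\rceil$ level-$L$ blocks, whose contents form a codeword of an outer code correcting $\lfloor\gamma K\rfloor$ errors. Node $m$ decodes the blocks, and then the outer code.
\end{itemize}
The outer code exists by the Gilbert--Varshamov bound, which provides at least $KB_L-2\gamma KB_L-K\ge k$ message bits.

\subsection{Analysis of the Protocol}

\begin{proposition}\label{prop:ach}
The protocol has error probability at most $\gamma^2$, and uses at most $(1+6\gamma)kd/B+3hd$ slots.
\end{proposition}
\begin{proof}
Cut the chain at the relays of level at least $l$, and call the pieces level-$l$ segments. Let $\epsilon_l$ be the maximal error probability of a level-$l$ block over one such segment. The segment consists of at most $t_l$ level-$(l-1)$ segments, and the $b_l$ sub-blocks cross it independently. Hence,
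\[
\epsilon_l\le\tbinom{b_l}{2}(t_l\epsilon_{l-1})^2\le2b_l^4\epsilon_{l-1}^2 .
\]
Thus $x_l=32b_{l+1}^4\epsilon_l$ satisfies $x_l\le x_{l-1}^2$, and $x_0\le32(4/\gamma)^4\gamma^5\le1$. A level-$L$ block therefore fails over the whole chain with probability at most $t_{L+1}\epsilon_L\le\gamma^3$. By Markov's inequality, more than $\gamma K$ blocks fail with probability at most $\gamma^2$.

The relays add a total delay of at most $\sum_{l\ge0}hd_l/T_l=2hd$. We also have $d_L\le hd$ and $B_L/d_L\ge(1-2\gamma)B/d$, so the encoder uses $Kd_L\le(1+6\gamma)kd/B+hd$ slots.
\end{proof}

Now take $h=m$ and $B=\lfloor(1-\gamma)dC\rfloor$. Apply (F2) with $t=\gamma dC/2$ and an i.i.d.\ input attaining $C$ and $V$. By Hoeffding's inequality, the packet error probability is at most $2^{-\Omega(\gamma^2d)}+2^{-t}$, so some $d=\Theta(\gamma^{-2}\log\frac1\gamma)$ suffices. For $\gamma\le\gamma_*=\min\{2^{-13},\sqrt\epsilon\}$, we obtain
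\[
n^*\le k/C+\calO\big(\gamma k+m\gamma^{-2}\log\tfrac1\gamma\big).
\]
Choosing $\gamma=\min\{\gamma_*,\Phi(m,k)/k\}$ gives the upper bound in \eqref{eq:main}. If $V=0$, the information density equals $dC$ almost surely, so $d=\Theta(\gamma^{-1}\log\frac1\gamma)$ suffices. Choosing $\gamma=\min\{\gamma_*,(\frac mk\log(2+\frac km))^{1/2}\}$ then gives the last claim of the theorem.

\subsection{Discussion}

{\bf Attaining capacity.} For $V>0$, Theorem \ref{thm:main} shows that $k/n^*\to C$ as $k\to\infty$ if and only if $m=o(k)$.

{\bf A fixed number of hops.} One link carries $nC-\Theta(\sqrt n)$ bits in $n$ steps \cite{PPV}. For every fixed $m\ge2$, inverting \eqref{eq:main} gives
\[
nC-\Theta\big(n^{2/3}\log^{1/3}n\big)
\]
bits. Thus a single relay already rules out a normal approximation for the maximal message length.

\section{A Matching Converse}\label{sec:converse}

Throughout this section, we assume that $V>0$.

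\begin{proposition}\label{prop:conv}
There are $c_0,\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, $m\ge2$, and $N\ge\gamma^{-3}$. If $k\ge N(C-\gamma)$ bits can be sent in $N$ slots with error probability at most $\epsilon$, then
\[
N\ge c_0\,m\,\gamma^{-3}\log\tfrac1\gamma .
\]
\end{proposition}

We first deduce the lower bound in \eqref{eq:main}. If $k<m$, then $\Phi=\calO(m)$. The strong converse for the first link \cite{PW} gives $N\ge k/C-\calO(\sqrt k)$, so $n^*-k/C\ge m-\calO(\sqrt m)$, as required.

If $k\ge m$, take $\gamma=c\,\Phi(m,k)/k$ and $N=\lfloor k/(C-\gamma)\rfloor$, where $c$ is a small constant. With implied constants independent of $c$, we have
\[
N\gamma^3=\Theta\big(c^3m\log(2+\tfrac km)\big),\quad\log\tfrac1\gamma=\Omega\big(\log(2+\tfrac km)\big).
\]
For small $c$ and large $m+k$, it follows that $\gamma\le\gamma_0$ and $1\le N\gamma^3<c_0m\log\frac1\gamma$. Hence $N$ slots do not suffice, and $n^*>m-1+k/(C-\gamma)\ge k/C+\Omega(m+\Phi)$.

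The proof of Proposition \ref{prop:conv} plays two facts against each other. Near capacity, a receiver occasionally cannot estimate its recent channel inputs, even approximately. On the other hand, a relay that passes information on promptly, without passing on noise, can estimate these inputs. Each relay must therefore hold back $\Omega(\gamma^{-2}\log\frac1\gamma)$ bits on average, and the chain can only afford to hold back $\calO(\gamma N)$ bits in total.

\subsection{Inputs Near Capacity are Hard to Estimate}

The following lemma combines the change of channel from the sphere-packing bound \cite{Har} with the derivative formula underlying the generalized area theorem \cite{MMRU}. We write $\dH$ for the Hamming distance.

\begin{lemma}\label{lem:hard}
There are $\sigma,\kappa,\gamma_1>0$, depending only on $W$, such that the following holds for all $0<\gamma\le\gamma_1$ and $d\ge1$. Let $X\sim\mu$ on $\calX^d$, let $Y$ be its output through $W^d$, and let $\hat X$ be a possibly randomized function of $Y$. Let $\mathcal B$ be the set of $x$ satisfying both
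\begin{gather}
D(W^d_x\|\mu W^d)\ge d(C-\gamma),\label{eq:B1}\\
\Pb(\dH(X,\hat X)\ge\sigma d\mid X=x)<\sigma^22^{-\kappa\gamma^2d}.\label{eq:B2}
\end{gather}
Then $\mu(\mathcal B)\le2^{-\gamma d}$.
\end{lemma}
\begin{proof}
Suppose otherwise. For the rest of the proof, let $X$ have law $\nu=\mu(\cdot|\mathcal B)$. Since $\nu W^d\le2^{\gamma d}\mu W^d$ pointwise, \eqref{eq:B1} gives
\begin{align}
I(X;Y)&=\E\big[D(W^d_X\|\mu W^d)\big]-D(\nu W^d\|\mu W^d)\nonumber\\
&\ge d(C-2\gamma).\label{eq:Inu}
\end{align}
The average $\bar P$ of the $d$ marginals of $\nu$ thus has $I(\bar P,W)\ge C-2\gamma$. By compactness, $\sum_x\bar P(x)V_x\ge\frac34V$ if $\gamma_1$ is small.

On the support of $W$, define $g(x,y)=\log\frac{W(y|x)}{Q(y)}-D(W_x\|Q)$, and let $G=\max|g|$. For $0\le\theta\le\frac1{2G}$, consider the channel
\[
W_\theta(y|x)=W(y|x)\big(1-\theta g(x,y)\big),
\]
which has the same support as $W$. A subscript $\theta$ will indicate that $Y$ is generated by this channel. Direct calculation gives
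\[
D(W_\theta(\cdot|x)\|Q)=D(W_x\|Q)-\theta V_x+\calO(\theta^2).
\]
Hence, for $\theta_1=8\gamma/V$ and small $\gamma_1$,
\[
I_{\theta_1}(X;Y)\le d\big(C-\tfrac34\theta_1V+\calO(\theta_1^2)\big)\le d(C-4\gamma).
\]
By \eqref{eq:Inu} and the mean value theorem, there is $\theta\in(0,\theta_1)$ at which $\frac{\partial}{\partial\theta}H_\theta(X|Y)\ge dV/4$.

Let $s_i=\frac{\partial}{\partial\theta}\ln W_\theta(Y_i|X_i)$, so that $|s_i|\le2G$. Differentiating,
\[
\tfrac{\partial}{\partial\theta}H_\theta(X|Y)=-\sum_{i=1}^d\E_\theta\big[s_i\log P_\theta(X|Y)\big].
\]
Write $P_\theta(X|Y)=P_\theta(X_i|Y)P_\theta(X|X_i,Y)$. The second factor does not depend on $Y_i$, and $s_i$ has mean zero given $X$ and the other outputs. This factor therefore contributes nothing, and
\[
\frac{dV}4\le2G\sum_{i=1}^dH_\theta(X_i|Y).
\]
By Fano's inequality and concavity, $\E_\theta[\dH(X,\hat X)]\ge2\sigma d$ for some $\sigma>0$ depending only on $W$. Thus the event $E=\{\dH(X,\hat X)\ge\sigma d\}$ has $\Pb_\theta(E)\ge\sigma$.

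Finally, the likelihood ratio of $\Pb_\theta$ to $\Pb_0$ has second moment at most $(1+\theta^2G^2)^d\le2^{\kappa\gamma^2d}$, where $\kappa=(8G/V)^2\log e$. Cauchy--Schwarz gives $\Pb_0(E)\ge\sigma^22^{-\kappa\gamma^2d}$, contradicting \eqref{eq:B2}.
\end{proof}

\subsection{A Prompt Relay Can Estimate its Input}

Fix a protocol. A \emph{window} is a set of slots $w=\{s+1,\dotsc,t\}$, of length $d=t-s$. Let $X_{j,w}$ and $Y_{j,w}$ be the inputs and outputs of link $j$ in $w$. With $P$ denoting the relevant probability mass function under the protocol, define $\imath_j(t)=\imath(M;Y_j^t)$ and
\begin{align*}
a_{j,w}&=dC-\log\frac{W^d(Y_{j,w}|X_{j,w})}{P(Y_{j,w}|Y_j^s)},\\
b_{j,w}&=\log\frac{W^d(Y_{j,w}|X_{j,w})}{P(Y_{j,w}|M,Y_j^s)},\\
\lambda_j(t)&=\imath_j(t)-\imath_{j+1}(t)=\log\frac{P(M|Y_j^t)}{P(M|Y_{j+1}^t)}.
\end{align*}
Informally, $a_{j,w}$ is unused capacity, $b_{j,w}$ is capacity spent on forwarding noise, and $\lambda_j(t)$ is the information held back by relay $j$. By construction,
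\begin{equation}\label{eq:incr}
\imath_j(t)-\imath_j(s)=dC-a_{j,w}-b_{j,w}.
\end{equation}
Since there is no feedback, the noise on link $j$ is independent of $M$ and of the entire input sequence $X_j^N$. We will use this repeatedly.

Fix $\xi\in(0,1)$ such that $\sum_y\sqrt{W_x(y)W_{x'}(y)}\le\xi$ for all $x\ne x'$, and set $\beta=\frac\sigma8\log\frac1\xi$.

\begin{lemma}\label{lem:easy}
For $1\le j<m$ and any window $w$, let
\[
G_{j,w}=\{b_{j,w}\le\beta d,\ b_{j+1,w}\le\beta d,\ \lambda_j(t)\le2\beta d\}.
\]
There is a function $\hat X_{j,w}$ of $(Y_j^t,Y_{j+1}^t)$ such that
\[
\Pb\big(G_{j,w},\ \dH(X_{j,w},\hat X_{j,w})\ge\sigma d\big)\le2^{1-2\beta d}.
\]
\end{lemma}
\begin{proof}
Abbreviate $X=X_{j,w}$, $Y=Y_j$, $Z=Y_{j+1}$, $G=G_{j,w}$, and $O=(Y^t,Z^t)$. The event $G$ is determined by $(M,X,O)$. As in the copy technique of Zhang and Yeung \cite{ZY}, let $(M',X')$ be a conditionally independent copy of $(M,X)$ given $O$. A prime will indicate that $(M',X')$ is used in place of $(M,X)$. Since $Z^t$ is generated from $Y^t$, the joint law of all these variables is
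\begin{multline*}
P(M,X,Y^s,Z^s)\,W^d(Y_w|X)\\
\times W^d(Z_w|X_{j+1,w})\,P(M'|Y^t)\,P(X'|M',Y^t).
\end{multline*}
Define another law $\tilde\Pb$ by replacing the last three factors with
\[
P(Z_w|M,Z^s)\,P(M'|Z^t)\,P(X'|M',Y^s),
\]
where undefined conditional laws are chosen arbitrarily. By Bayes' rule, the ratio of the original law to $\tilde\Pb$ is $2^{\,b_{j+1,w}+\lambda_j'(t)+b_{j,w}'}$. On $G\cap G'$, this is at most $2^{4\beta d}$.

Let $F=\{\dH(X,X')\ge\sigma d\}$ and $A=\{W^d(Y_w|X')\ge W^d(Y_w|X)\}$. None of the new factors involves $Y_w$. Hence, under $\tilde\Pb$, the law of $Y_w$ given $(X,X')$ is $W^d_X$, and the Bhattacharyya bound gives $\tilde\Pb(F\cap A)\le\xi^{\sigma d}=2^{-8\beta d}$. Under the original law, the two copies are exchangeable, so
\begin{equation}\label{eq:copy}
\Pb(G\cap G'\cap F)\le2\,\Pb(G\cap G'\cap F\cap A)\le2^{1-4\beta d}.
\end{equation}

Let $\hat X_{j,w}$ minimize $\Pb(G,\ \dH(X,x)\ge\sigma d\mid O)$ over $x$, and call the minimum $f(O)$. Conditioning on the copy gives
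\[
\Pb(G\cap G'\cap F\mid O)\ge\Pb(G'|O)f(O)\ge f(O)^2.
\]
The lemma follows from \eqref{eq:copy} and $\E[f]\le\sqrt{\E[f^2]}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conv}}

Let $\gamma^{-2}\le d\le N$; we choose $d$ below. Split the slots into $J=\lfloor N/d\rfloor$ \emph{full} windows of length $d$, followed by at most one shorter window. By (F3), for a suitable constant $t_0$, the event $S=\{\imath_m(N)\ge k-t_0\}$ has probability at least $\frac{1-\epsilon}2$. Write $\Pb_S$ and $\E_S$ for conditioning on $S$. Then $\E_S[A]\le\frac2{1-\epsilon}\E[A]$ for every $A\ge0$.

{\bf Step 1: Little capacity is wasted.} We have $\E[2^{-b_{j,w}}]\le1$. Also, for $j'>j$, the Markov chain $M\to Y_j^t\to Y_{j'}^t$ gives $\E[2^{\imath_{j'}(t)-\imath_j(t)}]\le1$. By (F1),
\begin{equation}\label{eq:neg}
\E[(b_{j,w})_-]\le2,\qquad\E[(\imath_j(t)-\imath_{j'}(t))_-]\le2.
\end{equation}
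Next, dropping the index $j$, we can write
\[
a_w=\sum_{i\in w}\Big(C-\log\frac{W(Y_i|X_i)}{Q(Y_i)}\Big)+\log\frac{P(Y_w|Y^s)}{\prod_{i\in w}Q(Y_i)}.
\]
Given $X_w$, the sum has nonnegative mean and variance $\calO(d)$, and (F1) applies to the last term. Hence $\E[(a_w)_-]=\calO(\sqrt d)$.

Let $\bar a_w=\E[a_w|X_w,Y^s]$. Under this conditioning, the outputs in $w$ are independent. For each $i\in w$, $a_w$ differs from a quantity not involving $Y_i$ by
\[
\log P(Y_i|Y^s,Y_{w\setminus\{i\}})-\log W(Y_i|X_i).
\]
This has unconditional second moment $\calO(1)$, since $q\log^2q$ is bounded on $(0,1]$. The Efron--Stein inequality \cite{BLM} therefore gives $\E|a_w-\bar a_w|=\calO(\sqrt d)$.

By \eqref{eq:incr}, $\sum_w(a_{j,w}+b_{j,w})=NC-\imath_j(N)$. By \eqref{eq:neg} and the definition of $S$, this has $\E_S$-mean at most $\gamma N+\calO(1)$. Define $r_{j,w}=|a_{j,w}|+|b_{j,w}|$. The preceding bounds on negative parts, together with $\sqrt d\le\gamma d$ and $N\le2dJ$, give
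\begin{equation}\label{eq:budget}
\sum_w\E_S\big[r_{j,w}+|\bar a_{j,w}|\big]\le c_1\gamma dJ\quad\text{for all }j,
\end{equation}
where $c_1>0$ depends only on $W$ and $\epsilon$.

We now set $\gamma'=4c_1\gamma$ and
\[
d=\Big\lfloor\frac{\log(1/\gamma)}{4\kappa(\gamma')^2}\Big\rfloor .
\]
For small $\gamma_0$, this satisfies $\gamma^{-2}\le d\le N$ and $\sigma^22^{-\kappa(\gamma')^2d}\ge\sqrt\gamma$. It suffices to prove that $\gamma N\ge\beta md/(32c_1)$, so suppose for contradiction that this fails.

{\bf Step 2: Most relays hold back little.} If $s$ is a window boundary, then \eqref{eq:incr} gives
\[
\sum_{j=1}^{m-1}\lambda_j(s)=\imath_1(s)-\imath_m(s)\le\sum_w(r_{1,w}+r_{m,w}).
\]
By \eqref{eq:neg} and \eqref{eq:budget}, $\sum_j\E_S[\lambda_j(s)_+]\le2c_1\gamma N+\calO(m)$. Our supposition and Markov's inequality then give, for small $\gamma_0$,
\begin{equation}\label{eq:lag}
\frac1{m-1}\sum_{j=1}^{m-1}\Pb_S(\lambda_j(s)>\beta d)\le\frac18+\calO\Big(\frac1d\Big)\le\frac14.
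\end{equation}

{\bf Step 3: Estimation often fails.} Fix a relay $j$, and let $\mathcal F_s$ be generated by $(M,X_j^N,Y_j^s,Y_{j+1}^s)$. Call a full window a \emph{miss} if $\dH(X_{j,w},\hat X_{j,w})\ge\sigma d$, with $\hat X_{j,w}$ from Lemma \ref{lem:easy}. Call it \emph{exposed} if
\[
\lambda_j(s)\le\beta d\quad\text{and}\quad\Pb(\text{miss}\mid\mathcal F_s)\ge\sqrt\gamma .
\]

Condition on $(Y_j^s,Y_{j+1}^s)$, and let $\mu$ be the conditional law of $X_{j,w}$. This law depends only on $Y_j^s$, so
\[
\bar a_{j,w}=dC-D(W^d_{X_{j,w}}\|\mu W^d).
\]
Moreover, $\hat X_{j,w}$ is a randomized function of $Y_{j,w}$, and $\Pb(\text{miss}\mid\mathcal F_s)$ depends further only on $X_{j,w}$. By Lemma \ref{lem:hard} with $\gamma'$ in place of $\gamma$, outside an event of probability at most $2^{-\gamma'd}$, the window is exposed unless $\lambda_j(s)>\beta d$ or $\bar a_{j,w}>\gamma'd$. Averaged over relays and full windows, each of these two events has $\Pb_S$-probability at most $\frac14$, by \eqref{eq:lag} and \eqref{eq:budget} respectively. Thus, if $E_j$ counts the exposed windows, then $\E_S[E_j]$ averages to at least $J/3$ over $j$.

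Let $F_j$ count the exposed windows that are misses. Being exposed is $\mathcal F_s$-measurable, and being a miss is $\mathcal F_t$-measurable. Using $1-x\le2^{-x}$ for $x\ge0$ in each window in turn gives $\E[2^{\sqrt\gamma E_j/2-F_j}]\le1$. By (F1),
\begin{equation}\label{eq:many}
\frac1{m-1}\sum_{j=1}^{m-1}\E_S[F_j]\ge\frac{\sqrt\gamma\,J}6-\calO(1).
\end{equation}

{\bf Step 4: Failures waste capacity.} Suppose that $w$ is exposed and $r_{j,w}+r_{j+1,w}\le\beta d$. Then \eqref{eq:incr} gives $\lambda_j(t)\le2\beta d$, so $G_{j,w}$ occurs. Hence, by \eqref{eq:budget}, Markov's inequality, and Lemma \ref{lem:easy},
\[
\E_S[F_j]\le\frac{2c_1\gamma J}\beta+\calO(J2^{-2\beta d})=\calO(\gamma J).
\]
Since $N\ge\gamma^{-3}$, we have $J=\Omega(1/(\gamma\log\frac1\gamma))$, and so $\sqrt\gamma J\to\infty$ as $\gamma\to0$. The last display therefore contradicts \eqref{eq:many} when $\gamma_0$ is small. This proves Proposition \ref{prop:conv} and Theorem \ref{thm:main}.

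\section{Linear Message Lengths}

We now give the first-order behavior when $k$ is proportional to $m$. In this section, we use time steps instead of slots, and allow $V=0$. Fixing the relay functions turns an $m$-hop chain used for $n$ steps into a single channel. Let $\calI(m,n)$ be the largest capacity of such a channel, and for $u>0$, define
\[
R(u)=\inf\{\calI(m,n)/n:\ m<un\}.
\]

\begin{theorem}\label{thm:linear}
The function $R$ is convex and non-increasing. If $m/n\to u>0$ and $k/n\to\rho$ as $n\to\infty$, then the optimal error probability tends to $0$ when $\rho<R(u)$, and to $1$ when $\rho>R(u)$. Consequently, if $m\to\infty$ and $k/m\to\alpha\in(0,\infty)$, then $m/n^*(m,k)\to v_\alpha$, where $v_\alpha$ is the unique solution of $R(u)=\alpha u$.
\end{theorem}

We use an idea from the one-bit analysis in \cite{Sca}: a one-sided tail bound that matches the mean forces concentration. Here the tail bound comes from a staircase cut in space and time.

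\begin{lemma}\label{lem:cut}
Consider any protocol for $m$ hops and $n$ steps, with $M$ having any distribution on a finite set. Let $Y$ be the decoder's observations and $\imath=\imath(M;Y)$. If $\sum_{b=1}^rm_b\le m$ and $\sum_{b=1}^rn_b\ge n$, then
\[
\E[\imath]\le\sum_{b=1}^r\calI(m_b,n_b).
\]
If all the pairs equal $(m_0,n_0)$, then $\E[(\imath-r\calI(m_0,n_0))_+]=\calO(\sqrt r)$, with a constant depending only on $W$, $m_0$, and $n_0$.
\end{lemma}
\begin{proof}
Let $J_b=m_1+\dotsb+m_b$ and $T_b=n_1+\dotsb+n_b$, and extend the protocol arbitrarily to time $T_r$. Represent each channel output as a function of the input and an independent noise variable. \emph{Box} $b$ consists of links $J_{b-1}+1,\dotsc,J_b$ at times $T_{b-1}+1,\dotsc,T_b$. Let $U_b$ be the inputs of its first link, and $Z_b$ the outputs of its last link. Let $\Xi$ collect, for every $b$, the noise on links beyond $J_b$ during the times of box $b$.

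By induction, $(\Xi,Z_1,\dotsc,Z_b)$ determines the outputs of all links $j\ge J_b$ up to time $T_b$. In particular, $(\Xi,Z_1,\dotsc,Z_r)$ determines $Y$, and $(\Xi,Z_{<b})$ determines the histories with which the relays inside box $b$ start. The noise in box $b$ is independent of $(M,\Xi,U_{\le b},Z_{<b})$. Given these variables, $Z_b$ therefore has law $K_b(\cdot|U_b)$, where the channel $K_b$ is determined by $(\Xi,Z_{<b})$ and has capacity at most $\calI(m_b,n_b)$.

Let $Q_b$ be the capacity-achieving output distribution of $K_b$, and set
\[
\Sigma=\sum_{b=1}^r\log\frac{K_b(Z_b|U_b)}{Q_b(Z_b)}.
\]
Multiplying the joint law of $(M,\Xi,U_1,Z_1,\dotsc,U_r,Z_r)$ by $2^{-\Sigma}$ replaces each $K_b$ by $Q_b$, on the original support. After this replacement, $Y$ is independent of $M$, and hence $\E[2^{\imath-\Sigma}]\le1$. Thus $\E[\imath]\le\E[\Sigma]$ and $\E[(\imath-\Sigma)_+]\le2$.

The $b$-th term of $\Sigma$ has conditional mean at most $\calI(m_b,n_b)$, which proves the first claim. For identical boxes, only finitely many channels occur, so the terms are bounded. The martingale part of $\Sigma$ then has variance $\calO(r)$, which proves the second claim.
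\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Monotonicity is immediate, and $0\le R\le C$. For convexity, take pairs $(m_i,n_i)$ nearly attaining $R(u_i)$, for $i=1,2$. Apply Lemma \ref{lem:cut} to many copies of the two pairs, using a fraction of the time tending to $\theta$ for the first. This gives $R(\theta u_1+(1-\theta)u_2)\le\theta R(u_1)+(1-\theta)R(u_2)$. In particular, $R$ is continuous.

Now let $m/n\to u$. Take $(m_0,n_0)$ with $m_0<un_0$ nearly attaining $R(u)$, and set $r=\lceil n/n_0\rceil$. Then $rm_0\le m$ for large $n$, and Lemma \ref{lem:cut} gives
\begin{equation}\label{eq:tail}
\E[(\imath-nR(u))_+]=o(n),
\end{equation}
uniformly over protocols and laws of $M$. By (F3), the error probability tends to $1$ when $\rho>R(u)$.

For achievability, take relay functions and an input distribution attaining $\calI(m,n)$, and let $M$ be the input sequence itself. The definition and continuity of $R$ give $\E[\imath]\ge nR(u)-o(n)$. Together with \eqref{eq:tail}, this implies $\E|\imath-nR(u)|=o(n)$. By (F2), the error probability can be made to vanish when $\rho<R(u)$.

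Finally, $R$ is positive near $0$, by the upper bounds in Theorem \ref{thm:main} and the converse just proved. So $R(u)-\alpha u$ is continuous and strictly decreasing, with a unique zero $v_\alpha$. Applying the two preceding statements with $n=\lceil m/u\rceil$, for $u$ on either side of $v_\alpha$, gives the last claim.
\end{proof}

{\bf The two endpoints.} By \cite[Thm.~2]{Sca}, $v_\alpha\to v$ as $\alpha\to0$. At the other end, when $V>0$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:valpha}
1/v_\alpha=\alpha/C+\Theta\big((\alpha^2\log\alpha)^{1/3}\big)\quad\text{as }\alpha\to\infty.
\end{equation}
Equivalently, the best velocity at rate $C-\gamma$ is $\Theta(\gamma^2/\log\frac1\gamma)$ as $\gamma\to0$. In particular, the natural guess $n^*\approx m/v+k/C$ is false.

{\bf Erasure state information.} For the BEC with erasure probability $q$, Chen and Wang \cite{CW} show that $(1+2\sqrt{\alpha q}+\alpha)/(1-q)$ steps per hop suffice when all past erasures are known to all nodes. This is $\alpha/C+\calO(\sqrt\alpha)$. By \eqref{eq:valpha}, such knowledge strictly increases the velocity for all large $\alpha$.

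\section{Low-Noise Asymptotics}

We return to the question of \cite{LS} for the BSC, whose capacity is $1-\Theta(p\log\frac1p)$. When $m=o(k)$, Theorem \ref{thm:main} shows that the one-hop bound is matched for every fixed $p$. When $k\sim\alpha m$, a noiseless chain needs $1+\alpha$ steps per hop, and we now show that noise costs far more than $p\log\frac1p$.

\begin{theorem}\label{thm:low}
For each $\alpha>0$, there is a constant $c_\alpha$ such that for the BSC with sufficiently small $p>0$,
\[
\tfrac1{96}(\alpha^2p)^{1/3}\le\frac1{v_\alpha}-(1+\alpha)\le c_\alpha\,p^{1/3}\log\tfrac1p .
\]
\end{theorem}

\subsection{Achievability}

Let $\Lambda=\log\frac1p$ and $\gamma=p^{1/3}\Lambda$. Use stages of $\ell=\lceil p^{-2/3}\rceil$ links (the last may be shorter), inside which the relays simply forward their bits. Take $d=\lceil\Lambda p^{-1/3}\rceil$. A packet suffers at most $dp\ell\le3\Lambda$ flips per stage on average, so by the Chernoff bound, it suffers more than $18\Lambda$ with probability at most $2^{-18\Lambda}\le\gamma^5$. By the Gilbert--Varshamov bound, this many errors can be corrected with $B=d-\calO(\Lambda^2)=d(1-\calO(\gamma))$. Since $d/\ell=\calO(\gamma)$, Proposition \ref{prop:ach} gives $N\le k+\calO(\gamma(k+m)+d)$. The upper bound follows on letting $m\to\infty$.

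\subsection{Converse}

Let $\eta=\frac1{32}$, $\gamma=\frac\eta3(p/\alpha)^{1/3}$, $d=\lfloor\eta^2/\gamma\rfloor$, and $\ell=\lfloor\eta/(pd)\rfloor$. For small $p$, we have $\gamma d\le\eta^2$ and $\frac\eta2\le p\ell d\le\eta$. We will show that $1/v_\alpha-1\ge\alpha/(1-\gamma)$, which implies the lower bound.

Suppose otherwise, and write $I_j(t)=I(M;Y_j^t)$. By Theorem \ref{thm:linear} and Fano's inequality, for all large $m$ there is a protocol with $N\le2\alpha m$ slots, $N$ a multiple of $d$, such that $I_j(N)\ge(1-\gamma)N$ for all $j$. It follows that
\begin{equation}\label{eq:lowbudget}
H(Y_j^N|M)\le\gamma N,\qquad t-\gamma N\le I_j(t)\le t.
\end{equation}
Fix a group of links $a+1,\dotsc,a+\ell$, and write $Z=Y_{a+\ell}$. Split the slots into windows $w=\{s+1,\dotsc,t\}$ of length $d$. Below, an overline denotes an average over $w$, over links $j$ in the group, and over slots $i\in w$.

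Consider the $\ell d$ noise bits of the group in window $w$, holding $M$ and all other noise fixed. Let $Z^0$ be the value of $Z_w$ when these bits are all zero, and $Z^{j,i}$ its value when only bit $(j,i)$ is one. They are all zero with probability at least $1-\eta\ge\frac12$, so
\[
H(Z_w|M,Z^s)\ge\Pb(Z_w\ne Z^0)\ge\frac p2\sum_{j,i}\Pb(Z^{j,i}\ne Z^0).
\]
By \eqref{eq:lowbudget}, the left side averages to at most $\eta^2$. Hence $\overline{\Pb(Z^{j,i}\ne Z^0)}\le4\eta$.

Let $\Pi=(Y_j^s,\dotsc,Y_{a+\ell}^s)$. Let $f$ be the map, determined by $\Pi$, that takes $Y_{j,w}$ to $Z_w$ when links $j+1,\dotsc,a+\ell$ make no errors in $w$. When the $\ell d$ noise bits are all zero, we have $f(Y_{j,w})=Z_w=Z^0$ and $f(Y_{j,w}\oplus e_i)=Z^{j,i}$, where $e_i$ is the $i$-th unit vector. Moreover,
\[
\overline{H(Y_{j,w}|\Pi)}=\overline{H(Y_{j,w}|Y_j^s)}\ge d-\eta^2 .
\]
By Pinsker's inequality, there is a uniform vector $U$, independent of $\Pi$, with $\overline{\Pb(U\ne Y_{j,w})}\le\eta$. We deduce that
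\[
\overline{\Pb(f(U)\ne f(U\oplus e_i))}\le6\eta,\quad\overline{\Pb(Z_w\ne f(U))}\le2\eta .
\]
Writing $U_{\sim i}$ for $U$ without coordinate $i$, we have
\begin{align*}
H(f(U)|\Pi)&=d-H(U|f(U),\Pi)\\
&\le\sum_{i\in w}\big(1-H(U_i|U_{\sim i},f(U),\Pi)\big)\\
&=\sum_{i\in w}\Pb(f(U)\ne f(U\oplus e_i)).
\end{align*}
Fano's inequality now gives $\overline{H(Z_w|\Pi)}\le8\eta d+1$.

By data processing, $I(M;\Pi)\le I_{a+1}(s)$, and hence $I_{a+\ell}(t)\le I_{a+1}(s)+H(Z_w|\Pi)$. Since $I_{a+\ell}(t)-I_{a+\ell}(s)$ averages to at least $(1-\gamma)d$, we obtain
\[
\overline{I_{a+1}(s)-I_{a+\ell}(s)}\ge(1-\gamma-8\eta)d-1\ge d/2 .
\]
Summing over $\lfloor m/\ell\rfloor$ disjoint groups, the left sides total at most $\overline{I_1(s)-I_m(s)}\le\gamma N\le2\alpha\gamma m$. Letting $m\to\infty$, and using $d/\ell\ge pd^2/\eta\ge p\eta^3/(4\gamma^2)$, we get $\gamma^3\ge\eta^3p/(16\alpha)$. This contradicts the choice of $\gamma$, and proves Theorem \ref{thm:low}.

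\section{Conclusion}

For every DMC with positive dispersion, we have found the order of the time needed beyond $k/C$ to relay $k$ bits over $m\ge2$ hops. The following questions remain open:
\begin{itemize}
\item We have not found the leading constant in \eqref{eq:main}, even for two hops, and Theorem \ref{thm:low} leaves a logarithmic gap.
\item The formula for $R(u)$ is multi-letter. We do not have a closed form for it, or for the one-bit velocity of the BSC.
\item Our packet and outer codes are not explicit, and it would be of interest to attain \eqref{eq:main} with efficient decoding.
\end{itemize}

\end{document}
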